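\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{theorem*}{Main theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\thet}{\vartheta}
\newcommand{\thetah}{\hat\vartheta}
\newcommand{\tmin}{\underline{\vartheta}}
\newcommand{\tmax}{\overline{\vartheta}}
\newcommand{\kmin}{\underline{\kappa}}
\newcommand{\kmax}{\overline{\kappa}}
\newcommand{\vv}{\mathbf v}
\newcommand{\vu}{\mathbf u}
\newcommand{\vw}{\mathbf w}
\newcommand{\ve}{\mathbf e}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Q}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\renewcommand{\S}{\mathbf S}
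\newcommand{\D}{\mathbf D}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\lv}{\lambda_{\mathbf v}}
\newcommand{\lth}{\lambda_{\vartheta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\intO}[1]{\int_\Omega #1\dd x}

\begin{document}

\title[Optimal decay for a Navier--Stokes--Fourier system]{On the optimal rate and range of exponential stability for a generalized Navier--Stokes--Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Navier--Stokes--Fourier equations, non-Newtonian fluids, Lyapunov functional, optimal decay rate, convex integration}
\subjclass[2020]{35Q35, 35B40, 76A05, 76E30}

\begin{abstract}
We study an incompressible heat conducting fluid of power-law type in a three dimensional vessel whose no-slip walls are kept at a nonuniform temperature. For every power-law index $p\ge 6/5$ we construct a Lyapunov functional that controls the distance to the steady state in the energy space. It decays along all weak solutions at an exponential rate independent of the initial and boundary data. We then show that every weak solution converges at least as fast as the linearized problem predicts, and that this rate is attained. The range is optimal too: for $1<p<6/5$ there are weak solutions that start arbitrarily close to the steady state and do not converge to it. Convergence was previously known for $p\ge 8/5$, with a rate depending on the size of the data.
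\end{abstract}

\maketitle

\section{Formulation of the problem and the main result}

We study an incompressible heat conducting fluid in a bounded Lipschitz domain $\Omega\subset\R^3$. The fluid adheres to the walls, no body force acts on it, and the wall temperature may vary in space but not in time. One expects the fluid to come to rest and the temperature to approach the conducting profile. Our aim is to decide for which power-law indices this is true for all weak solutions, and to find the rate.

The velocity $\vv$, the pressure $\pi$ and the temperature $\thet$ are governed in $(0,\infty)\times\Omega$ by
\begin{align}
\partial_t\vv+\diver(\vv\otimes\vv)-\diver\S(\thet,\D\vv)&=-\nabla\pi,\qquad \diver\vv=0,\label{mom}\\
\partial_t\thet+\diver(\thet\vv)-\diver(\kappa(\thet)\nabla\thet)&=\S(\thet,\D\vv):\D\vv,\label{heat}
\end{align}
where $\D\vv$ is the symmetric part of $\nabla\vv$. We prescribe
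\begin{equation}
(\vv,\thet)(0)=(\vv_0,\thet_0)\ \text{ in }\Omega,\qquad (\vv,\thet)=(\mathbf 0,\thetah)\ \text{ on }(0,\infty)\times\partial\Omega .
\end{equation}
The conductivity $\kappa$ and the symmetric tensor $\S$ are continuous. For some $p>1$ and $0<\kmin\le\kmax$ they satisfy
\begin{equation}\label{bounds}
\kmin\le\kappa(\thet)\le\kmax,\quad |\S(\thet,\D)|\le\kmax(1+|\D|)^{p-1},\quad \S(\thet,\D):\D\ge\kmin(1+|\D|)^{p-2}|\D|^2 .
\end{equation}
Replacing $1+|\D|$ by $\delta+|\D|$ with $\delta>0$ only changes the constants. The prototype is
\begin{equation}\label{proto}
\S(\thet,\D)=\nu(\thet)(1+|\D|^2)^{\frac{p-2}2}\D
\end{equation}
with $\nu$ continuous and bounded between two positive constants. The boundary datum is extended to $\Omega$ as the steady temperature, that is,
\begin{equation}\label{steady}
\thetah\in W^{1,2}(\Omega),\qquad 0<\tmin\le\thetah\le\tmax,\qquad \diver(\kappa(\thetah)\nabla\thetah)=0\ \text{ in }\Omega .
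\end{equation}
We measure the distance to the steady state in the energy space,
\[
d(\vv,\thet):=\|\vv\|_2+\|\thet-\thetah\|_1 .
\]
Weak solutions are defined in Section~\ref{S2} by \eqref{mom} and the ballistic energy inequality. In short, we prove the following.

\begin{theorem*}
Let \eqref{bounds} hold with $p\ge6/5$. There are $\lambda>0$, depending only on $\Omega,p,\kmin,\kmax$, and a functional $\LL$, independent of the initial data, such that $d\le C\LL$ and every weak solution satisfies
\[
\LL(\vv(\tau),\thet(\tau))\le e^{-\lambda(\tau-\sigma)}\LL(\vv(\sigma),\thet(\sigma))
\]
for almost all $\tau>\sigma$, including $\sigma=0$. For the model \eqref{proto} with $p>6/5$, every weak solution satisfies
\[
\limsup_{t\to\infty}\,t^{-1}\ln d(\vv(t),\thet(t))\le-\Lambda,
\]
where $\Lambda$ is the smallest eigenvalue of the linearized problem, and equality holds for some solutions. For $1<p<6/5$, weak solutions need not converge to $(\mathbf 0,\thetah)$ in the energy space.
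\end{theorem*}

Let us compare this with earlier work. Dostal\'{\i}k, Pr\r{u}\v{s}a and Rajagopal \cite{DPR}, building on \cite{BMP}, proved convergence without a rate for regular solutions and constant conductivity. Abbatiello, Bul\'{\i}\v{c}ek and Kaplick\'y \cite{ABK24} proved exponential decay of an integral Lyapunov functional for $p\ge11/5$ in their class of proper solutions. In \cite{ABK26} they introduced $b$-weak solutions, proved their existence for $p>6/5$, and showed that the velocity decays for $p\ge6/5$. Their result for the temperature requires $p\ge8/5$. In both papers the functional and its rate depend on a bound for the initial energy.

Our class contains both the proper and the $b$-weak solutions. Hence the theorem closes the gap $6/5\le p<8/5$ and removes the dependence of the rate on the data. It also identifies the optimal rate and shows that no further extension in $p$ is possible. The stability proof uses no positive lower bound for the temperature. The functional $\LL$ is not an integral, and we explain in Section~\ref{S2.3} why convex integral functionals cannot give a uniform rate.

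From \cite{ABK24} we take the use of Steklov averages and of the primitive $\G$ of $\kappa$. There, the equation is renormalized by a function of the quotient $\G(\thet)/\G(\thetah)$. We use bounded functions of $(\G(\thet)-\G(\thetah))/k$ instead. The convective term is then controlled by $\|\vv\|_2$ alone, and the scale $k$ can be adapted to the solution as in the definition of a Luxemburg norm. The notion of solution is an incompressible version of the one of Chaudhuri and Feireisl \cite{CF}. The counterexample adapts the convex integration of Burczak, Modena and Sz\'ekelyhidi \cite{BMS}, who constructed power-law flows with a prescribed energy profile for $p<6/5$ on the torus and on a finite time interval. Its building blocks go back to \cite{BV,BCV,MS}.

Section~\ref{S2} contains the precise statements. The Lyapunov functional is treated in Section~\ref{S3}, the optimal rate in Section~\ref{S4} and the case $p<6/5$ in Section~\ref{S5}. Appendix~\ref{App} compares the notions of solution.

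\section{Rigorous statement of the results}\label{S2}

We write $L^2_{0,\diver}$ and $V_q$ for the closures of the smooth compactly supported solenoidal fields in $L^2(\Omega)$ and $W^{1,q}(\Omega)$, respectively. We abbreviate $\S=\S(\thet,\D\vv)$, $\eta=\ln\thet$ and $\hat\eta=\ln\thetah$. The entropy production is
\[
\Sigma:=\frac{\S:\D\vv}{\thet}+\kappa(\thet)|\nabla\eta|^2 .
\]
Differential inequalities in time are understood in the sense of distributions on $(0,\infty)$. Assumptions \eqref{bounds} and \eqref{steady} are in force throughout.

\subsection{Class of weak solutions}
Let $\mathcal T$ be the set of nonnegative $\Theta\in L^\infty(\Omega)$ with $\Theta-\thetah\in W^{1,2}_0(\Omega)$.

\begin{definition}\label{def}
Let $\vv_0\in L^2_{0,\diver}$ and $0\le\thet_0\in L^1(\Omega)$. A pair $(\vv,\thet)$ with $\thet>0$ almost everywhere is a \emph{weak solution} if:
\begin{itemize}
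\item for all $T>0$,
\begin{gather*}
\vv\in L^\infty(0,T;L^2_{0,\diver})\cap L^p(0,T;V_p),\qquad \thet\in L^\infty(0,T;L^1(\Omega)),\\
\eta-\hat\eta\in L^2(0,T;W^{1,2}_0(\Omega)),\qquad \Sigma\in L^1((0,T)\times\Omega);
\end{gather*}
\item $\operatorname{ess\,lim}_{t\to0_+}\big(\|\vv(t)-\vv_0\|_2+\|\thet(t)-\thet_0\|_1\big)=0$;
\item \eqref{mom} holds when tested by smooth compactly supported solenoidal fields;
\item every $\Theta\in\mathcal T$ satisfies the ballistic energy inequality
\begin{equation}\label{ball}
\ddt\intO{\Big(\frac{|\vv|^2}2+\thet-\Theta\eta\Big)}+\intO{\Theta\Sigma}\le\intO{\big(\kappa(\thet)\nabla\Theta+\Theta\vv\big)\cdot\nabla\eta}.
\end{equation}
\end{itemize}
\end{definition}

For smooth solutions, \eqref{ball} holds with equality: test \eqref{mom} by $\vv$ and \eqref{heat} by $1-\Theta/\thet$. The choice $\Theta=\thetah+M\varphi$ with $M\to\infty$ shows that \eqref{ball} contains the entropy inequality
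\begin{equation}\label{ent}
\ddt\intO{\varphi\eta}+\intO{\big(\kappa(\thet)\nabla\varphi+\varphi\vv\big)\cdot\nabla\eta}\ge\intO{\varphi\Sigma},\qquad 0\le\varphi\in W^{1,2}_0\cap L^\infty .
\end{equation}

We show in Appendix~\ref{App} that the solutions of \cite{ABK24} and \cite{ABK26} are weak solutions. Consequently, weak solutions exist whenever $p>6/5$, $\S$ is monotone in $\D$ and $\operatorname{ess\,inf}\thet_0>0$. This follows from \cite[Theorem~1.3]{ABK26} for $p<11/5$, and from \cite{ABK22} and \cite[Section~2.1]{ABK24} for $p\ge11/5$.

We denote by $I$ the set of Lebesgue points of $t\mapsto(\vv,\thet,\eta)(t)\in L^2\times L^1\times L^1$, together with $t=0$. A differential inequality for a locally Lipschitz functional of $(\vv,\thet)\in L^2\times L^1$ can be integrated between any two points of $I$. Limits as $t\to\infty$ are taken within $I$. For proper solutions, $I=[0,\infty)$.

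\subsection{Auxiliary functions}
We set
\[
\G(s):=\int_0^s\kappa(z)\dd z,\qquad W:=\G(\thet)-\G(\thetah),\qquad \omega:=\frac{\G(\tmax)-\G(\tmin)}{\kmin},
\]
and, for $s\in\R$,
\[
\psi(s):=\int_0^s\frac{{\rm d}z}{(1+|z|)^{3/2}},\qquad \zeta(s):=\int_0^s\frac{{\rm d}z}{(1+|z|)^{3/4}},\qquad F(s):=2\big(\sqrt{1+|s|}-1\big)^2 .
\]
Then $\sup|\psi|=2$, $F'=\psi$ and $\psi'=(\zeta')^2$. Since $|\zeta(s)|=4((1+|s|)^{1/4}-1)$, we also have
\begin{equation}\label{alg}
|s|=\tfrac12F(s)+\sqrt{2F(s)},\qquad F=\tfrac12\zeta^2+\tfrac18|\zeta|^3+\tfrac1{128}\zeta^4 .
\end{equation}
The velocity is measured by
\[
m(\vv):=\|\vv\|_2^2\quad\text{if }p\ge2,\qquad m(\vv):=\|\vv\|_2^2\exp\Big(\frac{2}{2-p}\|\vv\|_2^{2-p}\Big)\quad\text{if }p<2 .
\]
Let $\beta:=1+\omega^2/(2\mu)$, where $\mu=\mu(\Omega,p,\kmin)$ is the constant in \eqref{coer} below. For $k>0$ we define
\begin{align*}
H_k(\thet)&:=\intO{\int_{\thetah}^{\thet}k\,\psi\Big(\frac{\G(s)-\G(\thetah)}k\Big)\dd s},\\
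\E_k(\vv,\thet)&:=H_k(\thet)+k\|\vv\|_2^2+(k+\beta)\,m(\vv).
\end{align*}
The Lyapunov functional is
\begin{equation}\label{Ldef}
\LL(\vv,\thet):=\inf\{k>0;\ \E_k(\vv,\thet)\le k^2\}.
\end{equation}
As functions of $k$, $\E_k$ is nondecreasing and $\E_k/k$ is nonincreasing, because $\psi$ is odd, increasing and concave on $(0,\infty)$. Hence, for $k>0$,
\begin{equation}\label{level}
\LL\le k\iff\E_k\le k^2 .
\end{equation}
Each $\E_k$ is convex in $(\vv,\thet)$, so $\LL$ has convex sublevel sets.

\subsection{Results}\label{S2.3}

\begin{theorem}\label{T1}
Let $p\ge6/5$. There is $\lambda=\lambda(\Omega,p,\kmin,\kmax)>0$ such that every weak solution satisfies
\begin{equation}\label{decay}
\LL(\vv(\tau),\thet(\tau))\le e^{-\lambda(\tau-\sigma)}\LL(\vv(\sigma),\thet(\sigma))\qquad\text{for all }\sigma<\tau\text{ in }I .
\end{equation}
Moreover, with $C=C(\Omega,p,\kmin,\kmax,\omega)$,
\begin{equation}\label{equiv}
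C^{-1}\LL(\vv,\thet)\le\|\thet-\thetah\|_1+m(\vv)^{1/2}+m(\vv)\le C\LL(\vv,\thet).
\end{equation}
\end{theorem}

No convex integral functional of the kind used in \cite{ABK24,ABK26} satisfies \eqref{decay} with a uniform $\lambda$. To see this, let $\kappa=\thetah=1$, and let $L\ge0$ be convex, of at most linear growth, and zero only at $1$. Then $L(1+s)/s$ has a finite positive limit as $s\to\infty$. Consider the solutions $(\mathbf 0,1+Me^{t\Delta}\varphi)$, where $\varphi\in\mathcal C_0^\infty(\Omega)$ is nonnegative and nonzero. If $\intO{L(\thet)}$ satisfied \eqref{decay} for all $M$, the limit $M\to\infty$ would give $\intO{e^{t\Delta}\varphi}\le e^{-\lambda t}\intO{\varphi}$. This is false, since the left hand side has zero derivative at $t=0$.

To speak of the linearized problem we need a viscosity at zero shear rate. We assume that, for some continuous function $\nu$,
\begin{equation}\label{lin}
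\varrho(r):=\sup\Big(|\kappa(s)-\kappa(\hat s)|+\frac{|\S(s,\D)-\nu(\hat s)\D|}{|\D|}\Big)\to0\qquad\text{as }r\to0_+ .
\end{equation}
Here $r\le r_0:=\min\{1,\tmin/2\}$, and the supremum is over $\hat s\in[\tmin,\tmax]$, $|s-\hat s|\le r$ and $0<|\D|\le r$. The model \eqref{proto} satisfies \eqref{lin}. The linearization at $(\mathbf 0,\thetah)$ is the triangular system
\[
\partial_t\vu=\diver(\nu(\thetah)\D\vu)-\nabla\pi,\qquad\diver\vu=0,\qquad \partial_tz+\vu\cdot\nabla\thetah=\Delta(\kappa(\thetah)z).
\]
Its smallest eigenvalue is $\Lambda:=\min\{\lv,\lth\}$, where
\[
\lv:=\min_{\vu\in V_2\setminus\{0\}}\frac{\intO{\nu(\thetah)|\D\vu|^2}}{\intO{|\vu|^2}},\qquad
\lth:=\min_{\varphi\in W^{1,2}_0\setminus\{0\}}\frac{\intO{|\nabla\varphi|^2}}{\intO{\varphi^2/\kappa(\thetah)}} .
\]

\begin{theorem}\label{T2}
Let $p\ge6/5$, let \eqref{lin} hold and let $R>0$. There are $C>0$ and a function $A(t)=o(t)$, $t\to\infty$, such that every weak solution with $d_0:=d(\vv_0,\thet_0)\le R$ satisfies, for $t\in I$,
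\begin{align}
\|\vv(t)\|_2&\le e^{-\lv t+A(t)}\|\vv_0\|_2,\label{sharpv}\\
\|\thet(t)-\thetah\|_1&\le Ce^{-\lth t+A(t)}\Big(d_0+\|\vv_0\|_2\int_0^te^{(\lth-\lv)s}\dd s\Big).\label{sharpt}
\end{align}
If $\int_0^{r_0}\varrho(r)r^{-1}\dd r<\infty$, then $A$ is bounded.
\end{theorem}

For instance, for \eqref{proto} with locally H\"older continuous $\nu$ and $\kappa$ we obtain
\[
d(\vv(t),\thet(t))\le Cd_0\,e^{-\Lambda t}\quad\text{if }\lv\ne\lth,\qquad d(\vv(t),\thet(t))\le Cd_0(1+t)e^{-\Lambda t}\quad\text{if }\lv=\lth .
\]
Both exponents are attained. Let $\mathbf A$ be the self-adjoint operator in $L^2_{0,\diver}$ given by the form $\intO{\nu(\thetah)|\D\vu|^2}$ on $V_2$. Let $P$ be the orthogonal projection onto $\ker(\mathbf A-\lv)$.

\begin{theorem}\label{T3}
Let $p\ge6/5$ and let \eqref{lin} hold.
\begin{enumerate}
\item[(i)] There is a weak solution with $\lim_{t\to\infty}t^{-1}\ln\|\thet(t)-\thetah\|_1=-\lth$.
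\item[(ii)] Assume also that $|\S(\thet,\D)|\le C|\D|$ for $|\D|\le1$. If $d_0$ is sufficiently small, $\vv_0\ne\mathbf 0$ and $\|\vv_0-P\vv_0\|_2\le\|P\vv_0\|_2$, then every weak solution satisfies $\lim_{t\to\infty}t^{-1}\ln\|\vv(t)\|_2=-\lv$.
\end{enumerate}
\end{theorem}

Finally, the restriction on $p$ is necessary.

\begin{theorem}\label{T4}
Let $1<p<6/5$, $\kappa=\thetah=1$ and $\S=(1+|\D|^2)^{(p-2)/2}\D$. For every bounded Lipschitz domain $\Omega$ and every $\eps>0$ there is a weak solution with $\thet_0=\thetah$, $\vv\in\mathcal C([0,\infty);L^2_{0,\diver})$ and
\[
\|\vv(t)\|_2^2=\eps(1+e^{-t})\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\section{Proof of Theorem~\ref{T1}}\label{S3}

We first relate $H_k$ to its dissipation. Then we derive the evolution inequalities for $H_k$ and $m$, and combine them.

\subsection{Several inequalities for the auxiliary functions}
We write
\[
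Z:=\zeta(W/k),\qquad h:=H_k(\thet)/k^2,\qquad\DD_k:=k^2\|\nabla Z\|_2^2 .
\]

\begin{lemma}\label{L1}
Let $0\le\thet\in L^1(\Omega)$ and $h\le1$. Then
\begin{equation}\label{l1}
\|\thet-\thetah\|_1\le CH_k^{1/2}.
\end{equation}
If also $Z\in W^{1,2}_0(\Omega)$, then
\begin{equation}\label{poin}
\intO{(|Z|^3+Z^4)}\le Ch^{1/2}\|\nabla Z\|_2^2,\qquad c_0H_k\le\DD_k .
\end{equation}
The constants $C,c_0>0$ depend only on $\Omega,\kmin,\kmax$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{subst}
\int_{\thetah}^{\thet}k\,\psi\Big(\frac{\G(s)-\G(\thetah)}k\Big)\kappa(s)\dd s=k^2F(W/k),
\end{equation}
so $\kmin h\le\intO{F(W/k)}\le\kmax h$. The first identity in \eqref{alg} gives $\|W/k\|_1\le Ch^{1/2}$, which proves \eqref{l1}. The second gives $\|Z\|_2+\|Z\|_4^2\le Ch^{1/2}$. By the H\"older and Sobolev inequalities,
\[
\intO{(|Z|^3+Z^4)}\le(\|Z\|_2+\|Z\|_4^2)\|Z\|_4^2\le Ch^{1/2}\|\nabla Z\|_2^2 .
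\]
Using \eqref{alg} again, together with the Poincar\'e inequality, we get $h\le C\|\nabla Z\|_2^2$.
\end{proof}

\subsection{Renormalization of the ballistic energy inequality}

\begin{lemma}\label{L2}
For every weak solution and all $k,T>0$ we have $Z\in L^2(0,T;W^{1,2}_0(\Omega))$ and
\begin{align}
\ddt\big(H_k+k\|\vv\|_2^2\big)+\DD_k&\le\omega\|\vv\|_2\,\DD_k^{1/2},\label{key}\\
\ddt\|\vv\|_2^2+2\intO{\S:\D\vv}&\le0.\label{kin}
\end{align}
\end{lemma}

\begin{proof}
Let $\Psi\in\mathcal C^1(\R)$ satisfy $\Psi(0)=0$ and $0\le\Psi'\le1$, and let $\Psi$ equal a constant $M>0$ for large positive arguments. Put
\[
\Phi(s,\hat s):=e^s\big(1-M^{-1}\Psi(\G(e^s)-\G(\hat s))\big),\qquad s\in\R,\ \hat s\in[\tmin,\tmax].
\]
This function is nonnegative and vanishes for large $s$. It is bounded together with its continuous first derivatives, and $\Phi(\hat\eta,\thetah)=\thetah$.

Denote by $[f]_\delta(t):=\delta^{-1}\int_t^{t+\delta}f$ the Steklov average. If $t>0$ and $t,t+\delta\in I$, integration of \eqref{ball} over $(t,t+\delta)$ gives, simultaneously for all $\Theta\in\mathcal T$,
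\[
\intO{\Big(\partial_t\big[\tfrac12|\vv|^2+\thet\big]_\delta-\Theta\,\partial_t[\eta]_\delta+\Theta[\Sigma]_\delta\Big)}\le\intO{\big([\kappa(\thet)\nabla\eta]_\delta\cdot\nabla\Theta+\Theta[\vv\cdot\nabla\eta]_\delta\big)} .
\]
We may therefore choose $\Theta=\Phi([\eta]_\delta(t),\thetah)\in\mathcal T$. For this choice,
\[
\Theta\,\partial_t[\eta]_\delta=\partial_t\int_{\hat\eta}^{[\eta]_\delta}\Phi(s,\thetah)\dd s .
\]
Along a sequence $\delta\to0_+$, these functions $\Theta$ converge to $\thet(1-\Psi(W)/M)$ in $L^2(0,T;W^{1,2}(\Omega))$ and boundedly almost everywhere. Hence we can pass to the limit in every term. For the limit function we have $\nabla\Theta=\Theta\nabla\eta-M^{-1}\thet\nabla\Psi(W)$. After multiplication by $M$, and with $\nabla\thet:=\thet\nabla\eta$, we obtain
\begin{equation}\label{ren}
\begin{split}
&\ddt\intO{\Big(\frac M2|\vv|^2+\int_{\thetah}^\thet\Psi(\G(s)-\G(\thetah))\dd s\Big)}+\intO{(M-\Psi(W))\,\S:\D\vv}\\
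&\qquad+\intO{\kappa(\thet)\nabla\thet\cdot\nabla\Psi(W)}\le\intO{(M-\Psi(W))\,\vv\cdot\nabla\thet}.
\end{split}
\end{equation}
The last two integrands vanish where $\thet$ is large. In them, $\thet$ can thus be replaced by a truncation, which belongs to $W^{1,2}(\Omega)$ for almost all $t$. Since $\Psi(W)\in W^{1,2}_0(\Omega)$, \eqref{steady} yields
\[
\intO{\kappa(\thet)\nabla\thet\cdot\nabla\Psi(W)}=\intO{\Psi'(W)|\nabla W|^2}=:\DD_\Psi .
\]

For the convective term, put $\tilde\thet:=\G^{-1}(W+\G(\tmax))$. Then $|\thet-\tilde\thet|\le\omega$. Moreover, $\tilde\thet$ is a function of $W$ alone, so $\tilde\thet\,\nabla\Psi(W)$ is a gradient. Since $\vv$ is orthogonal to gradients,
\[
\intO{(M-\Psi(W))\,\vv\cdot\nabla\thet}=\intO{(\thet-\tilde\thet)\,\vv\cdot\nabla\Psi(W)}\le\omega\|\vv\|_2\,\DD_\Psi^{1/2}.
\]

Now let $\Psi'$ increase to $\psi'(\cdot/k)$, so that $\Psi\to k\psi(\cdot/k)$ and $M\to2k$. By \eqref{ren} and the Young inequality, $\DD_\Psi$ stays bounded in $L^1(0,T)$. Monotone convergence gives $\DD_\Psi\to\DD_k$ in $L^1(0,T)$. The truncations of $Z$ have zero trace, so $Z\in L^2(0,T;W^{1,2}_0(\Omega))$. We arrive at
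\[
\ddt\big(H_k+k\|\vv\|_2^2\big)+k\intO{(2-\psi(W/k))\,\S:\D\vv}\le\omega\|\vv\|_2\DD_k^{1/2}-\DD_k ,
\]
which implies \eqref{key}. The right hand side is at most $\omega^2\|\vv\|_2^2/4$, and
\[
0\le H_k/k\le\intO{|\thet-\thetah|\,|\psi(W/k)|}\to0\qquad\text{as }k\to\infty .
\]
Dividing by $k$ and using dominated convergence, we get \eqref{kin}.
\end{proof}

\subsection{Estimates for the velocity field}
There is $\mu=\mu(\Omega,p,\kmin)>0$ such that
\begin{equation}\label{coer}
\intO{\S:\D\vv}\ge\begin{cases}\mu\|\vv\|_2^2&\text{if }p\ge2,\\ \mu\|\vv\|_2^2\big(1+\|\vv\|_2^{2-p}\big)^{-1}&\text{if }6/5\le p<2.\end{cases}
\end{equation}
The first case follows from the Korn and Poincar\'e inequalities. In the second, the H\"older inequality gives
\[
\|\D\vv\|_p^2\le\big\|1+|\D\vv|\big\|_p^{2-p}\intO{(1+|\D\vv|)^{p-2}|\D\vv|^2}.
\]
It remains to note that $s\mapsto s^2/(1+s^{2-p})$ is increasing and that $\|\vv\|_2\le C\|\D\vv\|_p$ for $p\ge6/5$.

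The quantity $m$ is an increasing $\mathcal C^1$ function of $y=\|\vv\|_2^2$. For $p<2$ its derivative is $(1+y^{(2-p)/2})m/y$. By \eqref{kin}, $m(\vv(t))$ is nonincreasing, so the singular part of its time derivative is nonpositive. Applying \eqref{kin} and \eqref{coer} to the regular part, we get
\begin{equation}\label{mdec}
\ddt m(\vv)\le-2\mu\,m(\vv).
\end{equation}

\subsection{Exponential decay of the Lyapunov functional}
We combine \eqref{key} with \eqref{mdec}. Using the Young inequality, $\|\vv\|_2^2\le m$ and $\omega^2/2\le\mu\beta$, we find
\[
\ddt\E_k\le-\frac12\DD_k+\frac{\omega^2}2m-2\mu(k+\beta)m\le-\frac12\DD_k-\mu\big(k\|\vv\|_2^2+(k+\beta)m\big).
\]
In particular, every $\E_k$ is nonincreasing on $I$.

Fix $\sigma\in I$ and a positive $k\ge\LL(\sigma)$. By \eqref{level}, $H_k\le\E_k\le k^2$ at all later times, so \eqref{poin} applies. With $\lambda:=\min\{c_0/4,\mu/2\}$ we obtain $\E_k'\le-2\lambda\E_k$, and hence
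\begin{equation}\label{Edec}
\E_k(\tau)\le e^{-2\lambda(\tau-\sigma)}k^2 .
\end{equation}
Put $k':=e^{-\lambda(\tau-\sigma)}k\le k$. Then $\E_{k'}(\tau)\le\E_k(\tau)\le(k')^2$, that is, $\LL(\tau)\le k'$. This proves \eqref{decay}.

Finally, $\E_k\le2k(\|\thet-\thetah\|_1+m)+\beta m$, which gives
\[
\LL\le2(\|\thet-\thetah\|_1+m)+(\beta m)^{1/2}.
\]
Conversely, $\E_k\le k^2$ implies $m\le k$, $m\le k^2$ and, by \eqref{l1}, $\|\thet-\thetah\|_1\le Ck$. This proves \eqref{equiv}.\qed

\section{Proof of Theorems~\ref{T2} and~\ref{T3}}\label{S4}

By Theorem~\ref{T1}, every solution eventually lies close to the steady state in the energy space. We show that this is enough for the dissipation to be almost that of the linear problem. No eventual regularity of the solution is needed.

\subsection{An estimate for the Stokes problem}
The second assertion of the next lemma is an estimate of the type introduced by Meyers \cite{Me}.

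\begin{lemma}\label{L3}
There is a linear operator $\B$, bounded from $L^q(\Omega;\R^{3\times3}_{\rm sym})$ to $V_q$ for all $q\in(1,\infty)$, such that $\B(\D\vv)=\vv$ for $\vv\in V_q$. Moreover, there is $s\in(2,3]$ such that $\|\D\mathbf A^{-1}\vv\|_s\le C\|\vv\|_2$ for $\vv\in L^2_{0,\diver}$.
\end{lemma}

\begin{proof}
Fix a ball $B\supset\overline\Omega$. Given a tensor field $\mathbf F$, extend it by zero and set $\vu:=2\Delta^{-1}\diver\mathbf F$ in $\R^3$. Then $\|\vu\|_{W^{1,q}(B)}\le C\|\mathbf F\|_q$. Subtract from $\vu$ the Stein extension \cite[Chapter~VI]{St} of its restriction to $B\setminus\overline\Omega$. The result lies in $W^{1,q}_0(\Omega)$. Remove its divergence by the Bogovski\u{\i} operator \cite[Chapter~III]{Ga}, and call the outcome $\B\mathbf F$. If $\mathbf F=\D\vv$ with $\vv\in V_q$, then $\vu=\vv$ and both corrections vanish.

The spaces $V_q$ are thus retracts of $L^q$ under maps independent of $q$. Hence they, and their duals, form complex interpolation scales. The form $\intO{\nu(\thetah)\D\vu:\D\vw}$ defines a bounded operator $V_q\to(V_{q'})^*$ for all $q$, and an isomorphism for $q=2$. By \v{S}ne\u{\i}berg's theorem \cite{Sn}, the set of interior parameters at which a bounded operator between complex interpolation scales is an isomorphism is open. So this set contains some $s\in(2,3]$. We conclude by $L^2\hookrightarrow(V_{s'})^*$ and uniqueness in $V_2$.
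\end{proof}

\subsection{Poincar\'e inequalities near the steady state}

\begin{lemma}\label{L4}
Let $p\ge6/5$, let \eqref{lin} hold and let $K>0$. There are $C,\gamma>0$ with the following property. Suppose that $k\le K$, $\vv\in V_p$, $Z\in W^{1,2}_0(\Omega)$ and $d(\vv,\thet)+h^{1/2}\le\eps\le r_0^4$. Then, with $a:=C(\varrho(\eps^{1/4})+\eps^\gamma)$,
\begin{equation}\label{gap}
\DD_k\ge2(\lth-a)H_k,\qquad\intO{\S:\D\vv}\ge(\lv-a)\|\vv\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $r:=\eps^{1/4}$. Where $|\thet-\thetah|\le r$, we have $1/\kappa(s)\le1/\kappa(\thetah)+C\varrho(r)$ for $s$ between $\thetah$ and $\thet$. Elsewhere $|W/k|\ge\kmin r/K$, so $Z^2\le Cr^{-2}Z^4$. Therefore \eqref{subst}, \eqref{alg} and \eqref{poin} give
\begin{align*}
h&\le\frac12\intO{\frac{Z^2}{\kappa(\thetah)}}+C\varrho(r)\|Z\|_2^2+Cr^{-2}\intO{(|Z|^3+Z^4)}\\
&\le\Big(\frac1{2\lth}+C\varrho(r)+C\eps^{1/2}\Big)\|\nabla Z\|_2^2 .
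\end{align*}
This proves the first inequality.

For the second, write $y:=\|\vv\|_2\le\eps$ and $J:=\intO{\S:\D\vv}$. We may assume that $y>0$ and $J\le\lv y^2$. Split $\D\vv=\D_1+\D_2$, where $\D_1:=\chi_{\{|\D\vv|\le1\}}\D\vv$. By \eqref{bounds},
\[
\|\D_1\|_2\le Cy,\qquad\|\D_2\|_{6/5}\le Cy^{5/3}.
\]
Set $\vv_i:=\B\D_i$. Then $\vv=\vv_1+\vv_2$, $\vv_1\in V_2$ and $\|\vv_2\|_2\le Cy^{5/3}$. The tensor
\[
\D\vv_1-\D_1=\D_2-\D\vv_2
\]
is bounded by $Cy$ in $L^2$ and by $Cy^{5/3}$ in $L^{6/5}$. By interpolation it is bounded by $Cy^{1+\gamma}$ in $L^{s'}$, where $s$ comes from Lemma~\ref{L3}. Here and below, $\gamma>0$ may decrease from line to line.

Let $\vu:=\mathbf A^{-1}\vv$. Then $\intO{\nu(\thetah)|\D\vu|^2}\le y^2/\lv$ and $\|\D\vu\|_s\le Cy$. Consequently,
\[
y^2=\intO{\nu(\thetah)\D\vu:\D\vv_1}+\intO{\vv\cdot\vv_2}\le\intO{\nu(\thetah)\D\vu:\D_1}+Cy^{2+\gamma}.
\]
The set $N:=\{|\D_1|>r\}\cup\{|\thet-\thetah|>r\}$ has measure at most $C\eps^{3/4}$. Its contribution to the last integral is at most $C|N|^{1/2-1/s}y^2$. Outside $N$ we have $\nu(\thetah)|\D_1|^2\le\S:\D\vv+\varrho(r)|\D_1|^2$. The Cauchy--Schwarz inequality now gives
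\[
y^2\le\lv^{-1/2}\,y\,\big(J+C\varrho(r)y^2\big)^{1/2}+C\eps^\gamma y^2 ,
\]
and the claim follows.
\end{proof}

\subsection{The upper bounds: proof of Theorem~\ref{T2}}
Constants may now depend on $R$. Let $k:=\LL(\vv_0,\thet_0)$, which we may assume to be positive. By \eqref{equiv}, $k\le Cd_0$. By \eqref{decay} and \eqref{Edec},
\[
d(\vv(t),\thet(t))+h(t)^{1/2}\le\eps(t):=Ce^{-\lambda t}.
\]
Define $a(t)$ by Lemma~\ref{L4} when $\eps(t)\le r_0^4$, and put $a(t):=\max\{\lv,\lth\}$ otherwise. Then \eqref{gap} holds for almost all $t$. Since $a(t)\to0$, the function $A(t):=\int_0^ta$ is $o(t)$. The substitution $r=\eps(t)^{1/4}$ shows that $A$ is bounded if $\varrho(r)/r$ is integrable. Inequalities \eqref{kin} and \eqref{gap} give \eqref{sharpv}.

Next, put $y:=\|\vv\|_2$, $X:=H_k+(k+1)y^2$ and $\ell:=(\lth-a)_+$. For $0\le x_0\le x$ and $b\ge0$ one has $-x^2+bx\le-x_0^2+bx_0+b^2/4$. We use this with $x^2=\DD_k$, $x_0^2=2\ell H_k$ and $b=\omega y$. Since $y\le X^{1/2}$, Lemma~\ref{L2} yields
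\[
X'\le-2\ell H_k+\omega y(2\ell H_k)^{1/2}+\tfrac14\omega^2y^2\le-2(\lth-a)X+CyX^{1/2}.
\]
By the Gronwall lemma and \eqref{sharpv},
\begin{equation}\label{X}
X(t)^{1/2}\le e^{-\lth t+A(t)}\Big(X(0)^{1/2}+C\|\vv_0\|_2\int_0^te^{(\lth-\lv)s}\dd s\Big).
\end{equation}
As $X(0)^{1/2}\le Cd_0$, estimate \eqref{sharpt} follows from \eqref{l1}.\qed

\subsection{The lower bounds: proof of Theorem~\ref{T3}}
(i) Take $\vv=\mathbf 0$, and let $\thet$ be the variational solution of $\partial_t\thet=\Delta\G(\thet)$ with boundary value $\thetah$ and $\G(\thet_0)=\G(\thetah)+\delta$, where $\delta>0$ is small. Comparison with stationary solutions gives $0\le W\le\delta$. Testing by $1-\Theta/\thet$ gives \eqref{ball}, so this is a weak solution.

Let $\varphi$ be a positive minimizer for $\lth$. It is bounded by elliptic regularity. Put $w:=\thet-\thetah\ge0$ and $q(t):=\intO{w\varphi}$. Then $q'=-\lth\intO{W\varphi/\kappa(\thetah)}$. For small $\delta$ this gives $q'\ge-\frac32\lth q$, so $q(t)\ge q(0)e^{-3\lth t/2}$. Since $W$ is bounded, \eqref{X} gives
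\[
\|w\|_2^2\le CH_k\le Ce^{-2\lth t+2A(t)}=o(q(t)).
\]
Splitting $\Omega$ into $\{w\le r\}$ and $\{w>r\}$, we get for every $r\le r_0$
\[
q'\ge-\lth(1+C\varrho(r))q-Cr^{-1}\|w\|_2^2 .
\]
Hence $\liminf_{t\to\infty}q'/q\ge-\lth$. Together with $q\le C\|w\|_1$ and \eqref{sharpt}, this proves (i).

\smallskip
(ii) We claim that for every $\eps>0$ there is $\delta>0$ such that all weak solutions satisfy
\begin{equation}\label{step}
\|\vv(\tau)-e^{-(\tau-\sigma)\mathbf A}\vv(\sigma)\|_2\le\eps\|\vv(\sigma)\|_2
\end{equation}
whenever $\sigma,\tau\in I$, $1\le\tau-\sigma\le2$ and $\LL(\sigma)\le\delta$.

Suppose not. After a shift in time, there are solutions $(\vv_n,\thet_n)$ violating \eqref{step} with $\sigma=0$ and $\tau_n\to\tau\in[1,2]$, such that $0<y_n:=\|\vv_n(0)\|_2\to0$. By Theorem~\ref{T1}, also $\thet_n\to\thetah$ in $L^\infty(0,3;L^1)$. Put $\vu_n:=\vv_n/y_n$ and write
\[
\D\vu_n=\mathbf F_n+\mathbf F_n',\qquad\mathbf F_n:=\chi_{\{|\D\vv_n|\le1\}}\D\vu_n .
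\]
We work on $(0,3)\times\Omega$. By \eqref{kin}, $\|\vu_n(t)\|_2\le1$, $\mathbf F_n$ is bounded in $L^2$, and the integral of $|\D\vv_n|^p$ over $\{|\D\vv_n|>1\}$ is at most $Cy_n^2$. Thus $\mathbf F_n'\to0$ in $L^{6/5}$ and $\chi_{\{|\D\vv_n|>1\}}\S_n/y_n\to0$ in $L^1$.

On $\{|\D\vv_n|\le1\}$ we have $|\S_n/y_n-\nu(\thetah)\mathbf F_n|\le C|\mathbf F_n|$. For each fixed $r$, the constant $C$ can be replaced by $\varrho(r)$ outside a set whose measure tends to zero. It follows that
\[
\S_n/y_n-\nu(\thetah)\mathbf F_n\to0\quad\text{and}\quad\vv_n\otimes\vv_n/y_n\to0\qquad\text{in }L^1 .
\]
In the decomposition $\vu_n=\B\mathbf F_n+\B\mathbf F_n'$, the first term is bounded in $L^2(0,3;V_2)$ and the second tends to zero in $L^1(0,3;L^2)$. By \eqref{mom}, a subsequence of $\vu_n(t)$ therefore converges weakly in $L^2$, uniformly in $t$, to $\vu(t)=e^{-t\mathbf A}\vu(0)$. Since $V_2\hookrightarrow L^2$ is compact, the same decomposition gives strong convergence in $L^1(0,3;L^2)$.

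The norms $\|\vu_n(t)\|_2$ are nonincreasing in $t$, so $\limsup\|\vu_n(\tau_n)\|_2\le\|\vu(\tau)\|_2$. Hence $\vu_n(\tau_n)\to\vu(\tau)$ strongly. Also $e^{-\tau_n\mathbf A}\vu_n(0)\to\vu(\tau)$ strongly, because $e^{-\mathbf A}$ is compact. This contradiction proves \eqref{step}.

Let $\lambda'>\lv$ be the next eigenvalue of $\mathbf A$, and put $t=\tau-\sigma$. If $\|(1-P)\vv(\sigma)\|_2\le\|P\vv(\sigma)\|_2$, then \eqref{step} gives
\[
\|P\vv(\tau)\|_2\ge(e^{-\lv t}-2\eps)\|P\vv(\sigma)\|_2,\qquad\|(1-P)\vv(\tau)\|_2\le(e^{-\lambda't}+2\eps)\|P\vv(\sigma)\|_2 .
\]
For small $\eps$, the same condition therefore holds at $\tau$. We iterate along times $0=\tau_0<\tau_1<\dots$ in $I$ with increments in $[1,2]$. By Theorem~\ref{T1}, we may let $\eps\to0$ during the iteration. Thus $\liminf\tau_j^{-1}\ln\|\vv(\tau_j)\|_2\ge-\lv$. The monotonicity of $\|\vv\|_2$ and \eqref{sharpv} finish the proof.\qed

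\section{Proof of Theorem~\ref{T4}}\label{S5}

We construct the velocity by convex integration along the lines of \cite{BMS}, and then solve for the temperature. The tensor $\S$ is now smooth and globally Lipschitz, and $\S:\D\le|\D|^p$. The symbol $\simeq$ denotes equality up to a spatial gradient.

\subsection{The building block}

\begin{lemma}\label{L5}
Let $1<p<6/5$, $a\in\mathcal C_0^\infty(\R\times\Omega)$, $|\xi|=1$ and $\eps'>0$. There are a solenoidal $\vw\in\mathcal C^\infty_0(\R\times\Omega)$ and a symmetric $\Q\in\mathcal C^\infty(\R\times\overline\Omega)$, both vanishing outside the temporal support of $a$, such that
\[
\partial_t\vw+\diver(\vw\otimes\vw)\simeq\diver(a^2\xi\otimes\xi+\Q)
\]
and, at all times,
\[
\|\Q\|_1+\|\vw\|_{W^{1,p}}+\big|\|\vw\|_2^2-\|a\|_2^2\big|\le\eps' .
\]
\end{lemma}

\begin{proof}
After a rotation, $\xi=\ve_1$. We use parameters $0<r<\ell<1$ and $0<\delta<1$, and the constants below do not depend on them. Put
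\[
\alpha:=\delta r^3/\ell^3,\qquad c:=(\delta\alpha)^{-1/2}\ge1 .
\]
Fix $\Xi_0\in\mathcal C_0^\infty((0,1)^3)$ with $\|\partial_2^2\Xi_0\|_2=1$. Let $\Xi$ be the $\ell\mathbb Z^3$-periodization of
\[
(\delta r)^2\alpha^{-1/2}\,\Xi_0\Big(\frac{x_1-ct}r,\frac{x_2}{\delta r},\frac{x_3}r\Big),
\]
and let $g:=\partial_2^2\Xi$. The support of $\Xi(t)$ meets $\Omega$ in a set of measure at most $C\alpha$. The mean of $g^2$ over each cell is $1$, so
\begin{equation}\label{osc}
\Big|\intO{b\,(g^2-1)}\Big|\le C\ell\|b\|_{\mathcal C^1}\qquad\text{for }b\in\mathcal C_0^1(\Omega).
\end{equation}

\emph{The principal part.} The field $\vu:=(\partial_2^2(a\Xi),-\partial_1\partial_2(a\Xi),0)$ is solenoidal. Counting derivatives, we find
\[
\|\vu-ag\ve_1\|_2\le C\delta,\qquad\|\vu\|_{W^{1,p}}\le C(\delta r)^{-1}\alpha^{1/p-1/2}.
\]
With $U:=\partial_t(a\Xi)$ we have $\partial_t\vu=\diver\Q_1$, where
\[
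\Q_1:=\partial_2U\,(\ve_1\otimes\ve_2+\ve_2\otimes\ve_1)-2\partial_1U\,\ve_2\otimes\ve_2,\qquad\|\Q_1\|_1\le Cc\,\delta\alpha^{1/2}=C\delta^{1/2}.
\]

\emph{The temporal corrector.} Let $\Y:=c^{-1}a^2(g^2-1)\ve_1$. Then
\[
\|\Y\|_2\le C\delta^{1/2},\qquad\|\Y\|_{W^{1,p}}\le C(\delta r)^{-1}\alpha^{1/p-1/2}.
\]
Since $\partial_tg=-c\,\partial_1g$,
\begin{equation}\label{Y}
\partial_t\Y+\partial_1\big(a^2(g^2-1)\big)\ve_1=\mathbf f:=\big(\partial_1(a^2)+c^{-1}\partial_t(a^2)\big)(g^2-1)\ve_1 .
\end{equation}
Let $\mathcal N:=(-\Delta)^{-1}$ in $\R^3$. Choose $\chi\in\mathcal C_0^\infty(\Omega)$ equal to $1$ near the spatial support of $a$, and set
\[
\mathbf z:=\curl(\chi\curl\mathcal N\Y)\simeq\Y+\mathcal K\Y,\qquad\mathcal K\Y:=\nabla\chi\times\curl\mathcal N\Y-(\diver\mathcal N\Y)\nabla\chi .
\]
By the Calder\'on--Zygmund estimates, $\mathbf z$ obeys the same $L^2$ and $W^{1,p}$ bounds as $\Y$. The supports of $\nabla\chi$ and $a$ are separated, so $\mathcal K$ acts through a smooth kernel. Thus \eqref{Y}, an integration by parts and \eqref{osc} give $\|\mathcal K\partial_t\Y\|_\infty\le C\ell$.

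Put $\Q_2:=-2\D\mathcal N(\mathbf f+\mathcal K\partial_t\Y)$. Then $\diver\Q_2\simeq\mathbf f+\mathcal K\partial_t\Y$, and by \eqref{Y}
\[
\partial_t\mathbf z+\diver(a^2g^2\ve_1\otimes\ve_1)\simeq\diver(a^2\ve_1\otimes\ve_1+\Q_2).
\]
To estimate $\D\mathcal N\mathbf f$, split the kernel of $\nabla\mathcal N$ smoothly at distance $\ell^{1/4}$ from the origin. The inner part has $L^1$ norm at most $C\ell^{1/4}$, and $\|\mathbf f\|_1\le C$. The outer part has $\mathcal C^1$ norm at most $C\ell^{-3/4}$, so \eqref{osc} applies. Hence $\|\Q_2\|_1\le C\ell^{1/4}$.

\emph{Choice of the parameters.} The required equation holds with
\[
\vw:=\vu+\mathbf z,\qquad\Q:=\Q_1+\Q_2+\vw\otimes\vw-a^2g^2\ve_1\otimes\ve_1 .
\]
Since $\|\vw-ag\ve_1\|_2\le C\delta^{1/2}$, the above estimates and \eqref{osc} give
\[
\|\Q\|_1+\big|\|\vw\|_2^2-\|a\|_2^2\big|\le C(\delta^{1/2}+\ell^{1/4}),\qquad\|\vw\|_{W^{1,p}}\le C(\delta,\ell)\,r^{3/p-5/2}.
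\]
The last exponent is positive because $p<6/5$. We choose first $\delta$ and $\ell$, and then $r$, sufficiently small.
\end{proof}

\subsection{Construction of the velocity field}
Let $E(t):=\eps(1+e^{-t})$ and $\eps_n:=2^{-n}\eps/100$. We construct smooth solenoidal fields $\vv^n$, compactly supported in $\Omega$ locally uniformly in time, and smooth symmetric tensors $\RR^n$, such that for all $t\in\R$
\begin{gather}
\partial_t\vv^n+\diver\big(\vv^n\otimes\vv^n-\S(\D\vv^n)\big)\simeq\diver\RR^n,\label{it1}\\
\|\RR^n\|_1+\big|\|\vv^n\|_2^2-(1-2^{-n})E\big|\le\eps_n,\label{it2}\\
\|\vv^{n+1}-\vv^n\|_2^2\le2^{1-n}E,\qquad\|\D(\vv^{n+1}-\vv^n)\|_p\le2^{-n-1}(\eps e^{-t}/2)^{1/p}.\label{it3}
\end{gather}
We start from $\vv^0=\mathbf 0$ and $\RR^0=\mathbf 0$.

Given $(\vv^n,\RR^n)$, put $b(t):=(1-2^{-n-1})E-\|\vv^n\|_2^2$. Then $49\eps_n\le b\le2^{-n}E$. Let
\[
\varsigma:=\big(|\RR^n|^2+\eps_n^2|\Omega|^{-2}\big)^{1/2}+\varsigma_0(t),
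\]
where $\varsigma_0$ is determined by $\intO{(9\varsigma-\operatorname{tr}\RR^n)}=b$. By \eqref{it2}, $9|\Omega|\varsigma_0\ge b-20\eps_n>0$, so $\varsigma>|\RR^n|$. With $\xi_{il}^\pm:=(\ve_i\pm\ve_l)/\sqrt2$ we have
\[
3\varsigma\mathbf I-\RR^n=\sum_i(\varsigma-R^n_{ii})\,\ve_i\otimes\ve_i+\sum_{i<l,\,\pm}(\varsigma\mp R^n_{il})\,\xi_{il}^\pm\otimes\xi_{il}^\pm=:\sum_{j=1}^9\Gamma_j^2\,\xi_j\otimes\xi_j .
\]
The $\Gamma_j$ are smooth and positive. Taking traces, $\sum_j\|\Gamma_j\|_2^2=b$.

Choose a locally finite family $\phi_i\in\mathcal C_0^\infty(\R)$ with $\sum_i\phi_i^2=1$, and cut-off functions $\chi_i\in\mathcal C^\infty_0(\Omega)$ with values in $[0,1]$. Put $a_{ij}:=\phi_i(t)\chi_i(x)\Gamma_j$. If each $\chi_i$ is close enough to $1$ in $L^1$, then $\sum a_{ij}^2\xi_j\otimes\xi_j$ is as close as we wish to $3\varsigma\mathbf I-\RR^n$ in $L^1(\Omega)$, uniformly in time. The same is then true of $\sum\|a_{ij}\|_2^2$ and $b$.

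We enumerate the pairs $(i,j)$. One after another, we add to the current velocity $\tilde\vv$ the fields $\vw$ given by Lemma~\ref{L5} for $(a_{ij},\xi_j)$. Each step increases the tensor on the right of \eqref{it1} by $a_{ij}^2\xi_j\otimes\xi_j$ plus the error
\[
\Q+\tilde\vv\otimes\vw+\vw\otimes\tilde\vv-\S(\D\tilde\vv+\D\vw)+\S(\D\tilde\vv).
\]
Since $\tilde\vv$ is bounded on the temporal support of $a_{ij}$, this error is $O(\eps')$ in $L^1(\Omega)$. Similarly, $\|\tilde\vv\|_2^2$ and $\|\tilde\vv-\vv^n\|_2^2$ increase by $\|a_{ij}\|_2^2+O(\eps')$. Every bounded time interval is affected by finitely many steps, and $\eps'$ can be chosen freely in each of them. As $\diver(3\varsigma\mathbf I)\simeq\mathbf 0$, we obtain $(\vv^{n+1},\RR^{n+1})$ with all the required properties.

By \eqref{it3} and the Korn inequality, $\vv^n\to\vv$ in $\mathcal C([0,T];L^2_{0,\diver}\cap V_p)$ for all $T$. The limit solves \eqref{mom} and satisfies $\|\vv\|_2^2=E$. For $f:=\S(\D\vv):\D\vv$ we have
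\begin{equation}\label{kin2}
\intO f\le\|\D\vv\|_p^p\le\frac\eps2e^{-t}=-\frac12\ddt\|\vv\|_2^2 .
\end{equation}

\subsection{Construction of the temperature}
Let $f_n:=\min\{f,n\}$, and let $\thet_n$ be the variational solution of
\[
\partial_t\thet_n+\vv^n\cdot\nabla\thet_n-\Delta\thet_n=f_n
\]
with initial and boundary value $1$. It is bounded on bounded time intervals, and $\thet_n\ge1$. Testing by $\psi(\thet_n-1)$ gives, for $Z_n:=\zeta(\thet_n-1)$,
\begin{equation}\label{thn}
\intO{F(\thet_n(t)-1)}+\int_0^t\|\nabla Z_n\|_2^2\dd s\le2\int_0^t\|f\|_1\dd s .
\end{equation}
Thus $Z_n$ is bounded in $L^\infty(0,T;L^4)\cap L^2(0,T;W^{1,2}_0)$, and hence in $L^{14/3}((0,T)\times\Omega)$. Consequently, $\thet_n$ is bounded in $L^{7/6}((0,T)\times\Omega)$ and $\eta_n:=\ln\thet_n$ is bounded in $L^2(0,T;W^{1,2}_0)$. Moreover,
\[
\partial_t\eta_n=\Delta\eta_n-\vv^n\cdot\nabla\eta_n+|\nabla\eta_n|^2+f_n/\thet_n
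\]
is bounded in $L^1(0,T;W^{-2,2})$. By the Aubin--Lions--Simon lemma, along a subsequence, $\thet_n\to\thet$ almost everywhere and in $L^1$, and $\nabla\eta_n\rightharpoonup\nabla\eta$ in $L^2$.

For $\Theta\in\mathcal T$, testing by $1-\Theta/\thet_n$ gives
\[
\ddt\intO{(\thet_n-\Theta\eta_n)}+\intO{\Theta\Big(\frac{f_n}{\thet_n}+|\nabla\eta_n|^2\Big)}=\intO{f_n}+\intO{(\nabla\Theta+\Theta\vv^n)\cdot\nabla\eta_n}.
\]
We pass to the limit, using weak lower semicontinuity in the quadratic term, and apply \eqref{kin2}. This gives \eqref{ball}. The initial value $\thet_0=1$ is attained by \eqref{thn} and \eqref{alg}.\qed

\appendix
\section{Comparison with earlier notions of solution}\label{App}

Proper solutions and $b$-weak solutions satisfy $\thet\ge\tmin$ and the first three items of Definition~\ref{def}, see \cite{ABK24,ABK26}. It remains to verify \eqref{ball} for a given $\Theta\in\mathcal T$.

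\subsection{Proper solutions}
The proper solutions of \cite{ABK24} satisfy \eqref{ent} and \eqref{kin} with equality. In addition, $k\chi_{\{\thet>k\}}|\nabla\eta|^2\to0$ in $L^1((0,T)\times\Omega)$ as $k\to\infty$. For $k>\tmax$, test the Steklov average of the entropy equality by $\min\{\exp[\eta]_\delta,k\}-\Theta$ and let $\delta\to0_+$. This gives
\begin{align*}
&\ddt\intO{\Big(\int_0^\thet\min\{1,k/s\}\dd s-\Theta\eta\Big)}+\intO{\Theta\Sigma}-\intO{(\kappa(\thet)\nabla\Theta+\Theta\vv)\cdot\nabla\eta}\\
&\qquad=\intO{\min\{1,k/\thet\}\,\S:\D\vv}+\intO{k\chi_{\{\thet>k\}}\kappa(\thet)|\nabla\eta|^2}.
\end{align*}
Letting $k\to\infty$ and adding the kinetic energy equality, we obtain \eqref{ball}.

\subsection{\texorpdfstring{$b$}{b}-weak solutions}
The solutions of \cite[Definition~1.2]{ABK26} satisfy \eqref{ent}. They also satisfy, for all nonnegative $\varphi\in\mathcal C^1(\overline\Omega)$ equal to $1$ on $\partial\Omega$,
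\begin{equation}\label{bw}
\ddt\intO{\Big(\frac{|\vv|^2}2+\thet-\varphi g_1\Big)}\le\intO{\kappa(\thet)\,\thet\,b(\thet,\thetah)\nabla\eta\cdot\nabla\varphi}+\intO{\varphi g_2}.
\end{equation}
Here $g_1,g_2\in L^1_{\rm loc}(0,\infty;L^1(\Omega))$ do not depend on $\varphi$. The function $b$ satisfies $b(\hat s,\hat s)=1$ and, for some $a\in(0,1)$,
\[
|b(s,\hat s)|+s|\partial_sb(s,\hat s)|\le Cs^{a-1}\qquad\text{for }s\ge\tmin .
\]

We first show that $\thet^a|\nabla\eta|^2\in L^1((0,T)\times\Omega)$. Let $q\ge0$ be smooth, with $q(s)=0$ for $s\le\ln\tmax$ and $q(s)=e^{as}$ for $s\ge1+\ln\tmax$. Put $q_j:=q/(1+q/j)$. We test the Steklov average of \eqref{ent} by $q_j([\eta]_\delta)$ and let $\delta\to0_+$. The convective term disappears, and we get
\[
\int_0^T\intO{\kappa(\thet)\,(q_j-q_j')(\eta)\,|\nabla\eta|^2}\dd t\le C\operatorname*{ess\,sup}_{t<T}\intO{\thet^a}.
\]
For $s\ge1+\ln\tmax$ we have $q_j'\le aq_j$. Elsewhere $q_j'$ is bounded uniformly in $j$. The claim follows as $j\to\infty$. In particular, $\thet^{a/2}-\thetah^{a/2}\in L^2(0,T;W^{1,2}_0(\Omega))$.

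Let $\rho:=\operatorname{dist}(\cdot,\partial\Omega)$. Choose smooth $\varphi_\eps$ with values in $[0,1]$, equal to $1$ near $\partial\Omega$, vanishing for $\rho\ge\eps$, and with $|\nabla\varphi_\eps|\le C/\eps$. Combine \eqref{bw} for $\varphi_\eps$ with \eqref{ent} for $\Theta(1-\varphi_\eps)$. As $\eps\to0_+$, dominated convergence gives \eqref{ball}, provided that
\begin{equation}\label{layer}
\kappa(\thet)\big(\thet\,b(\thet,\thetah)-\Theta\big)\nabla\eta\cdot\nabla\varphi_\eps\to0\qquad\text{in }L^1((0,T)\times\Omega).
\end{equation}
The properties of $b$ give
\[
|\thet\,b(\thet,\thetah)-\thetah|\le C|\thet^a-\thetah^a|\le C\thet^{a/2}|\thet^{a/2}-\thetah^{a/2}| .
\]
Hence the expression in \eqref{layer} is bounded by
\[
C\chi_{\{\rho<\eps\}}\Big(\thet^{a/2}|\nabla\eta|\,\frac{|\thet^{a/2}-\thetah^{a/2}|}{\rho}+|\nabla\eta|\,\frac{|\Theta-\thetah|}{\rho}\Big).
\]
The bracket is integrable by the Hardy inequality, which proves \eqref{layer}.

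\end{document}
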